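# Very high quantiles of Gaussian polynomials: estimation with vanishing relative error, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the log-Generalised Weibull (log-GW) tail limit, the level exceeded with probability $n^{-\tau}$, $\tau>1$, can be estimated from $n$ observations, but in general only the logarithm of the attained probability is correct to first order. This article replaces the tail limit by a structural condition: the variable, or its logarithm, is a polynomial of degree $d$ in an unknown and possibly infinite number of unobserved Gaussian variables. Degree two already gives a nonparametric class containing the lognormal, Weibull, gamma, Pareto and Burr distributions and all second-order responses to Gaussian loads. We prove that very high quantiles can be estimated uniformly consistently for all $\tau$ if and only if $d\le2$. For $d=2$ and a lower tail index $\theta$, the attained probability has relative error at most $n^{-c\tau^{\theta-2}}$, and confidence bands with finite-sample coverage have the same accuracy. For $\theta\le1/2$, this exponent is of optimal order, and extrapolation with vanishing relative error ends at $\log(1/p)=(\log n)^{(3-\theta)/(2-\theta)+o(1)}$. Power rates persist if the condition holds only approximately and only in the tail.

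**Mathematics Subject Classification (2020):** 62G32, 60G70, 62C20, 60E10

## 1 Introduction

In flood protection and offshore design, a level $\hat x$ must be derived from $n$ observations of a random variable $X$ such that it is exceeded with a prescribed probability far below $1/n$. De Valk (2016) formalised this by taking the probability to be $n^{-\tau}$ with $\tau>1$. With $q(y)$ the level exceeded with probability $e^{-y}$, he assumed that $\log q$ is extended regularly varying, the log-GW tail limit. Writing $\bar F_X$ for the survival function, he constructed an estimator satisfying
$$\log \bar F_X(\hat x)/\log n^{-\tau}\to1. \tag{1.1}$$

This allows the probability of failure to miss its target by an unbounded factor. In his Section 6, de Valk points to the need for convergence of the ratio of the probabilities,
$$n^\tau\bar F_X(\hat x)\to1. \tag{1.2}$$
He obtains (1.2) if the tail limit is approached faster than $1/(y\sqrt{\log y})$, which excludes even the normal and lognormal distributions.

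Better estimators have since been found; see de Valk and Cai (2018), Albert et al. (2020) and, for Weibull tails, El Methni and Girard (2024). They rely on second-order conditions under which the bias typically decays as a power of $\log n$. Errors decaying as a power of $n$ are classical only for tails very close to a Generalised Pareto tail; see de Haan and Ferreira (2006), and Novak (2014) for lower bounds. Confidence intervals with uniform coverage meet further obstacles (Sasaki and Wang 2022). Shape constraints have been used to obtain worst-case bounds on the tail (Lam and Mottet 2017), but such bounds do not shrink to give (1.2).

We ask instead which mechanisms generating $X$ allow (1.2), with no assumption on a rate of convergence to a tail limit. The mechanisms considered are polynomials of Gaussian variables, of which neither the coefficients nor the number is known. For these, the answer depends on the degree. In degree two, which covers many of the standard distributions, the observable part of the distribution determines the far tail stably (Section 3), and this leads to (1.2) with power rates (Section 4). In degree three, a heavier tail can be hidden from every estimator (Section 5). To my knowledge, neither statement was known.

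Throughout, $L:=\log n$, $\|\cdot\|$ is the supremum norm, and $c$, $C$ are positive constants which may change from line to line.

## 2 A structural regularity condition

Since (1.2) is invariant under increasing transformations, we work with a known increasing transform $Y$ of $X$, usually $Y=\log X$ or $Y=X$. Let $F$ be its distribution function, $\bar F:=1-F$, $\mu_F$ its mean, and
$$s_F(y):=\inf\{x:\bar F(x)\le e^{-y}\},\qquad g_F(y):=s_F(2y)-s_F(y).$$
For $Y=\log X$, we have $s_F=\log q$.

Let $\xi_0,\xi_1,\dots$ be independent standard normal variables. Let $\mathcal Q_d$ be the set of distribution functions of non-constant $L^2$-limits of polynomials of degree at most $d$ in the $\xi_j$. By the spectral theorem (Janson 1997, Chapter 6), $F\in\mathcal Q_2$ means that
$$Y\overset d=\mu+\sum_{j\ge0}\Big(\frac{u_j}2(\xi_j^2-1)+\beta_j\xi_j\Big),\qquad 0<\sum_j(u_j^2+\beta_j^2)<\infty. \tag{2.1}$$
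Such an $F$ is continuous.

With $Y=X$, (2.1) is the representation of Kac and Siegert (1947) for a second-order response to Gaussian input, a standard model of wave loads (Naess and Moan 2013). An exponential variable is a multiple of $\xi_1^2+\xi_2^2$. Hence, by the representation of Schoenberg (1951), $\mathcal Q_2$ also contains every distribution with a totally positive (Pólya frequency) density. With $Y=\log X$, this brings in many familiar families; see Bondesson (1992) for this connection.

For (1.2), we need to exclude tails that terminate abruptly. For $\theta\le1$ and $A\ge1$, let $\mathcal Q_2(\theta,A)$ consist of the $F\in\mathcal Q_2$ with
$$g_F(z)\ge A^{-1}(z/y)^\theta g_F(y)\qquad\forall z\ge y\ge A. \tag{2.2}$$
This is a one-sided bound, and no limit is required to exist.

**Proposition 1.** *(a) Let $X$ be a finite product of independent variables, each of which is lognormal, Pareto, or a nonzero real power of a gamma variable. Then the distribution of $\log X$ is in $\mathcal Q_2(0,A)$ for some $A$.*

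*(b) If $F\in\mathcal Q_2$ and $s_F$ is extended regularly varying with index $\theta'$, then for every $\theta<\min(\theta',1)$, $F\in\mathcal Q_2(\theta,A)$ for some $A$.*

*Proof.* See Subsection 7.2.

Part (a) covers the Weibull, half-normal, generalised gamma, Fréchet, Burr, log-logistic and Fisher distributions, and the absolute value of a Student variable. So one class contains tails of Weibull, lognormal and Pareto type.

It also contains tails which change type outside the range of the data. Take
$$Y=\sqrt{4L}\,\xi_0+(\xi_1^2-1)/2. \tag{2.3}$$
Lemma 1 below shows that $s_F(\tau L)/L$ tends to $\sqrt{8\tau}$ for $\tau\le2$ and to $\tau+2$ for $\tau\ge2$. It also shows that $F\in\mathcal Q_2(1/2,A)$ with $A$ independent of $n$. To first order, the intermediate quantiles follow a log-GW tail with index $1/2$, and continuing that tail is wrong for every $\tau>2$. The uniform results below apply to (2.3), so they predict the change of type.

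## 3 Approximation and convergence

The main result is deterministic. It turns an absolute error bound, which says nothing by itself about probabilities below $e^{-\ell}$, into a relative error bound for much smaller probabilities.

**Theorem 1.** *There are absolute constants $c,C$ with the following property. Let $F,G\in\mathcal Q_2$ satisfy $\|F-G\|\le e^{-\ell}$, let $z\ge\ell\ge C$, and put*
$$\varepsilon:=z^C\exp\Big(-c\,\frac{\ell^3}{z^2}\,\frac{g_F(2z)}{g_F(\ell/5)}\Big).$$
*If $\varepsilon\le1$, then*
$$\sup_{x\le s_F(z)}\Big|\frac{\bar G(x)}{\bar F(x)}-1\Big|\le\varepsilon .$$

*Proof.* See Subsection 7.3.

Nothing is assumed about $G$ except membership of $\mathcal Q_2$. If $F\in\mathcal Q_2(\theta,A)$ and $\ell\ge5A$, the exponent is at least of order $\ell(z/\ell)^{\theta-2}$.

The proof uses the fact that the cumulant function of (2.1) is essentially the Stieltjes transform of a positive measure. Closeness of $F$ and $G$ forces about $\ell$ moments of the corresponding measures to be close. A large coefficient $u_j$ carries a definite amount of mass, so it cannot go unnoticed by these moments. The cumulant functions therefore remain close almost up to the saddle point for the level $s_F(z)$, and we invert them along a contour passing slightly to the left of that point.

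Several ingredients have a history. Moment matching is an established way to approximate a known quadratic form (Lindsay et al. 2000) and to estimate spectra (Kong and Valiant 2017). Chebyshev polynomials locate extreme eigenvalues in the analysis of the Lanczos method (Kaniel 1966). Fractional powers of the noise level are typical of analytic continuation (Demanet and Townsend 2019). Here, however, no domain of analyticity is given in advance: the position of the singularity is itself unknown.

## 4 Two high quantile estimators

Let $Y_1,\dots,Y_n$ be independent with distribution function $F$, and let $F_n$ be their empirical distribution function. Choose $\hat F_n\in\mathcal Q_2$ minimising $\|G-F_n\|$ over $G\in\mathcal Q_2$ to within $1/n$, and put $\hat s_n:=s_{\hat F_n}$. Here and below, a measurable choice is obtained by searching a countable dense subset. The estimator involves no threshold and does not use $\theta$ or $A$.

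**Theorem 2.** *Let $\Omega_n$ be the event $\|F_n-F\|\le n^{-1/3}/3$, which has probability at least $1-2\exp(-2n^{1/3}/9)$.*

*(a) For every $T\ge1$, there are numbers $\varepsilon_n\to0$ such that for all sufficiently large $n$ and all $F\in\mathcal Q_2$, on $\Omega_n$,*
$$|\hat s_n(\tau L)-s_F(\tau L)|\le\varepsilon_n\,\big(s_F(\tau L)-\mu_F\big)\qquad\forall\tau\in[1,T]. \tag{4.1}$$

*(b) There are $c>0$ and $n_0$, depending only on $\theta$ and $A$, such that for all $n\ge n_0$ and all $F\in\mathcal Q_2(\theta,A)$, on $\Omega_n$,*
$$\big|n^\tau\bar F(\hat s_n(\tau L))-1\big|\le n^{-c\tau^{\theta-2}}\qquad\text{for all }1\le\tau\le\Big(\frac{cL}{\log L}\Big)^{1/(2-\theta)}. \tag{4.2}$$

*Proof.* See Subsection 7.4.

The bound in (4.2) is a negative power of $n$ for fixed $\tau$, and it is at most $1/L$ over the whole range.

**Remark 1.** The proof applies to every $G\in\mathcal Q_2$ with $\|G-F\|\le n^{-1/3}$. Consider the infimum and supremum of $s_G(z)$ over all $G\in\mathcal Q_2$ with $\|G-F_n\|^2\le\log(2/\alpha)/(2n)$. For every $n$ and every $F\in\mathcal Q_2$, this band contains $s_F(z)$ for all $z$ with probability at least $1-\alpha$. On $\Omega_n$ and for large $n$, both ends of the band, if it is nonempty, satisfy (4.1), and also (4.2) if $F\in\mathcal Q_2(\theta,A)$. So the band adapts to $\theta$ and $A$ without any estimation of bias.

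**Remark 2.** Independence enters only through the probability of $\Omega_n$. With other constants, any bound $\|F_n-F\|\le n^{-a}$ with $a>0$ suffices, whatever the dependence in the data.

In extreme value analysis, one prefers to leave the centre of the distribution unrestricted. Assume therefore only that for some $H\in\bigcup_{\theta,A}\mathcal Q_2(\theta,A)$, $\kappa_0\in\mathbb R$ and $\nu>0$,
$$\bar F(x)=e^{\kappa_0}\bar H(x)\big(1+O(\bar H(x)^\nu)\big)\qquad\text{as }\bar H(x)\downarrow0. \tag{4.3}$$
Take $Y=\log X$, with $Y=-\infty$ if $X\le0$. For exponential $H$, (4.3) is the classical condition of a Pareto tail with a power remainder. Other choices of $H$ give the centred normal and Student distributions, and arbitrary modifications of the distributions in Proposition 1(a) below a fixed level.

Fix $0<\alpha_1<\alpha_2<1/2$, and let $W_n:=\{x:n^{-\alpha_2}\le\bar F_n(x)\le n^{-\alpha_1}\}$. Choose $(\tilde\kappa_n,\tilde G_n)$ minimising
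$$\sup_{x\in W_n}\big|\log\bar F_n(x)-\kappa-\log\bar G(x)\big| \tag{4.4}$$
to within $1/n$ over $|\kappa|\le\log L$ and $G\in\mathcal Q_2$. Put $\tilde s_n(z):=s_{\tilde G_n}(z+\tilde\kappa_n)$. This estimator uses intermediate order statistics only.

**Theorem 3.** *If (4.3) holds, then for every $T\ge1$ there is a $c>0$ such that*
$$\sup_{\tau\in[1,T]}\big|n^\tau\bar F(\tilde s_n(\tau L))-1\big|=O(n^{-c})\quad a.s.$$

*Proof.* See Subsection 7.5.

## 5 Limits to extrapolation

In this section, infima are over all estimators $\hat s$ based on $Y_1,\dots,Y_n$. The first result concerns $\theta\le1/2$, that is, the classes which are large enough to admit lognormal $X$.

**Theorem 4.** *Let $\theta\le1/2$. There are constants $c,C$ depending only on $\theta$ such that the following holds for all $A\ge C$.*

*(a) For every $T\ge C$ and all sufficiently large $n$, there is a $\tau\in[1,T]$ with*
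$$\inf_{\hat s}\sup_{F\in\mathcal Q_2(\theta,A)}P_F\Big(|n^\tau\bar F(\hat s)-1|\ge n^{-CT^{\theta-2}}\Big)\ge\frac13 .$$

*(b) For all sufficiently large $n$, there is a $\tau\in[1,CL^{1/(2-\theta)}\log L]$ for which the same holds with $c$ in place of $n^{-CT^{\theta-2}}$.*

*Proof.* See Subsection 7.6.

Thus the minimax relative error over $\tau\in[1,T]$ is a power of $n$ whose exponent has exact order $T^{\theta-2}$. Moreover, the range of probabilities $p$ on which (1.2) is attainable uniformly ends at
$$\log(1/p)=(\log n)^{(3-\theta)/(2-\theta)},$$
up to powers of $\log\log n$. This exponent is $5/3$ for $\theta=1/2$ and $3/2$ for $\theta=0$.

In degree three, even the weak consistency (4.1) is lost.

**Theorem 5.** *Let $\tau\ge20$. There are $F^{(2)}_n\in\mathcal Q_2$ and $F_n^{(3)}\in\mathcal Q_3$, both centred and involving $O(\log n)$ Gaussian variables, at total variation distance $o(1/n)$, such that for large $n$,*
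$$0<s_{F^{(2)}_n}(\tau L)\le1.15\,\tau L,\qquad s_{F^{(3)}_n}(\tau L)\ge0.27\,\tau^{3/2}L.$$
*Consequently, for every $d\ge3$,*
$$\liminf_{n\to\infty}\ \inf_{\hat s}\sup_{F\in\mathcal Q_d}P_F\Big(|\hat s-s_F(\tau L)|>\tfrac1{50}|s_F(\tau L)-\mu_F|\Big)\ge\frac12 .$$

*Proof.* See Subsection 7.7.

By Theorems 2(a) and 5, uniformly consistent estimation in the sense of (4.1) is possible over $\mathcal Q_d$ for all $T$ if and only if $d\le2$.

## 6 Discussion

A tail limit postulates that the behaviour seen at intermediate levels continues. Condition (2.1) permits a change of behaviour, as in (2.3), but guarantees that the change leaves a measurable trace at observable levels. The example in Theorem 5 has only one cubic term, a Gaussian variable times an exponential one, and its trace is reproduced by quadratic terms. This matters for applications, as third-order response models are in use as well (Adegeest 1997).

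For a fixed distribution, the log-GW limit applies much more widely than (4.3), so the improvement from (1.1) to Theorem 3 is paid for by an assumption. Like a tail limit, it cannot be confirmed from the sample alone, as Theorem 5 shows. It can, however, follow from the physics of a problem.

The constants have not been optimised, and no efficient algorithm or small-sample performance is claimed. The optimal exponent for $\theta>1/2$ remains open, and so does the smallest $\tau$ at which consistency fails in degree three.

## 7 Proofs and lemmas

### 7.1 Notation and standard tools

For $F\in\mathcal Q_2$, let $t^*:=1/\max_j(u_j)_+\in(0,\infty]$. For $t\ge0$, the cumulant function $K(t):=\log\mathbb Ee^{tY}$ is finite exactly when $t<t^*$. The $j$-th term of (2.1) contributes
$$-\tfrac12\log(1-u_jt)-\tfrac12u_jt+\tfrac12\beta_j^2t^2/(1-u_jt)$$
to it. Therefore,
$$K(t)=\mu t+t^2\!\int\frac{\rho(dv)}{1-vt},\qquad \rho(dv):=\frac12\sum_j\Big(|v|\,1_{\{v\text{ between }0\text{ and }u_j\}}dv+\beta_j^2\delta_{u_j}(dv)\Big), \tag{7.1}$$
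and $K$ is holomorphic off $(-\infty,0]\cup[t^*,\infty)$. With $h_v(t):=t/(1-vt)$ and $\psi(a):=\frac12(a/(1-a)+\log(1-a))\ge0$,
$$I(t):=tK'(t)-K(t)=\int h_v(t)^2\rho(dv)=\sum_j\Big(\psi(u_jt)+\tfrac12\beta_j^2h_{u_j}(t)^2\Big), \tag{7.2}$$
and $K''(t)=2\int(1-vt)^{-3}\rho(dv)$.

The function $I$ increases from $0$ to $\infty$ on $[0,t^*)$. Let $t(y)$ be its inverse, and put
$$x(y):=K'(t(y))=\inf_{t>0}\frac{K(t)+y}t,\qquad J(x):=\sup_{t\ge0}\,(tx-K(t)).$$
Then $x(\cdot)$ is concave with $x(0)=\mu$ and $x'(y)=1/t(y)$. The function $J$ is convex, with $J(x(y))=y$ and $J'(x(y))=t(y)$. Furthermore,
$$\bar F\le e^{-J},\qquad e^{K(t)}=t\int_{\mathbb R} e^{tx}\bar F(x)\,dx\quad(t>0). \tag{7.3}$$

Exponential tilting by $t\in(0,t^*)$ gives another member of $\mathcal Q_2$, with $u_j$ and $\beta_j^2$ replaced by $u_j/(1-u_jt)$ and $\beta_j^2/(1-u_jt)^3$. Its measure $\rho^t$, defined as in (7.1), has mass $K''(t)/2$ and support in $[-1/t,1/(t^*-t)]$, and
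$$K(t+w)=K(t)+K'(t)w+w^2\int\frac{\rho^t(dv)}{1-vw}. \tag{7.4}$$
Finally, put $B(t,x):=K(t/2)-K(t)+tx/2$. Subscripts indicate the distribution where needed.

We use three standard results.

- The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality: $P(\|F_n-F\|>a)\le2e^{-2na^2}$ (Massart 1990).
- The Gaussian Poincaré inequality: $\operatorname{Var}f\le\mathbb E|\nabla f|^2$.
- The two-constants theorem (Ransford 1995, Section 4.3): let $h$ be holomorphic with $|h|\le M$ in a domain, with boundary values of modulus at most $a\le M$ on a set of harmonic measure $\varpi$ at $\zeta$. Then $|h(\zeta)|\le a^\varpi M^{1-\varpi}$.

Lemmas 1–5 are in Subsection 7.8 and depend only on the present subsection.

### 7.2 Proof of Proposition 1

By the Weierstrass product, the logarithm of a gamma variable with shape $a$ has cumulant function $\mu t+\sum_{k\ge0}(t/(a+k)-\log(1+t/(a+k)))$. This is (2.1) with each value $-1/(a+k)$ occurring twice among the $u_j$. The logarithm of a Pareto variable is a shifted exponential variable. As $\mathcal Q_2$ is closed under convolution and nonzero scaling, $F\in\mathcal Q_2$.

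If a Pareto factor or a negative power occurs, then $t^*<\infty$ and $t(y)\to t^*$. Otherwise, by Stirling's formula, $I(t)\asymp t^2$ or $I(t)\asymp t$ as $t\to\infty$, according to whether a lognormal factor is present. By Lemma 1(c), $g_F(y)$ is of order $y$, $y^{1/2}$ or $1$, respectively. This proves (a).

In (b), $g_F$ is regularly varying with index $\theta'$, and (2.2) follows from the Potter bounds (Bingham et al. 1987, Theorem 1.5.6). ∎

### 7.3 Proof of Theorem 1

Let $\ell$ be large and $t_1:=t_F(0.3\ell)$. We first show that
$$|K_G(t)-K_F(t)|\le e^{-\ell/6}\qquad\forall t\in(0,t_1/2]. \tag{7.5}$$

For $y\le0.9\ell$, we have $s_G(y)\le s_F(y+1)$ and $s_F(y)\le s_G(y+1)$. By Lemma 1(b), therefore, $x_F(0.3\ell)\le x_G(0.4\ell)$ and $x_G(0.8\ell)\le x_F(0.9\ell)=:x_2$. By concavity,
$$\frac{0.4\ell}{t_G(0.8\ell)}\le x_G(0.8\ell)-x_G(0.4\ell)\le x_2-x_F(0.3\ell)\le\frac{0.6\ell}{t_1},$$
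so $t_G(0.8\ell)\ge2t_1/3$. Hence for $x\ge x_2$, both $\bar F(x)$ and $\bar G(x)$ are at most $\exp(-0.8\ell-\frac23t_1(x-x_2))$. Splitting the integral in (7.3) at $x_2$ gives, for $t\le t_1/2$,
$$|e^{K_G(t)}-e^{K_F(t)}|\le4e^{tx_2-0.8\ell}.$$
On the other hand, $K_F(t)\ge tx_F(0.3\ell)-0.3\ell\ge tx_2-0.6\ell$. This proves (7.5).

For each $y\in[0.6\ell,z]$, apply Lemma 5 with $t_0=t_1/4$, $\eta=1/2$, $\kappa=0$, and with $(y,\ell/6)$ in place of $(z,\ell)$. By Lemma 1(c),
$$1\ge\frac{t_1}{t_F(y)}\ge\frac{t_1}{t_F(z)}\ge\frac{\ell\,g_F(2z)}{30\,z\,g_F(\ell/5)}. \tag{7.6}$$
This gives the assertion on $[x_F(0.6\ell),x_F(z)]$, and $s_F(z)\le x_F(z)$.

For $x\le x_F(0.6\ell)$, Lemma 1(b) bounds the relative error by $C\ell^4e^{-0.4\ell}$. By (7.6), this is at most $\varepsilon$ for suitable constants. ∎

### 7.4 Proof of Theorem 2

The probability of $\Omega_n$ is bounded by the DKW inequality. On $\Omega_n$, for large $n$, $G:=\hat F_n$ satisfies $\|G-F\|\le e^{-\ell}$ with $\ell=L/3$.

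(b) Apply Theorem 1 with $z=\tau L+1$. By (2.2), $\varepsilon\le z^C\exp(-c_1L\tau^{\theta-2})$ with $c_1=c_1(\theta,A)$. If $c$ in (4.2) is small enough, then $\varepsilon\le\frac12n^{-c\tau^{\theta-2}}$ throughout the stated range. Thus $\bar G(s_F(z))<n^{-\tau}$, so $s_G(\tau L)\le s_F(z)$. Theorem 1 at $x=s_G(\tau L)$ gives (4.2).

(a) Let $z=\tau L$; all $o(1)$ terms depend only on $n$ and $T$. Translate both distributions so that $\mu_F=0$. Then $K_F(t)/t$ is nonnegative and nondecreasing. With $t_0=t_1/4$ as above, put $S:=\min(t_F(z),\sqrt L\,t_0)$ and $\delta:=L^{-1/2}$. By (7.5) and Lemma 4, $K_G\le K_F+1$ at $(1-\delta)S$. Hence
$$s_G(z)\le x_G(z)\le K_F(S)/S+(1+o(1))z/S.$$

If $S=t_F(z)$, the right-hand side is at most $(1+o(1))x_F(z)$. The same holds otherwise, because $K_F(S)/S\le x_F(z)$ and $z/S=o(\ell/t_1)$, while $0.3\ell/t_1\le x_F(0.3\ell)\le x_F(z)$. By Lemma 1(b) and concavity, $s_F(z)\ge(1-o(1))x_F(z)$. Undoing the translation, and then exchanging $F$ and $G$, we obtain
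$$s_G(z)-s_F(z)\le o(1)(s_F(z)-\mu_F),\qquad s_F(z)-s_G(z)\le o(1)(s_G(z)-\mu_G).$$

It remains to compare the means. Let $\sigma_F^2$ be the variance of $F$. By Lemma 1(a), $G$, and hence $F$, has mass at least $c$ on each side of $\mu_G$. Chebyshev's inequality gives $|\mu_G-\mu_F|\le C\sigma_F$. Again by Lemma 1(a), $\sigma_F\le C(s_F(z)-\mu_F)$, and (4.1) follows. ∎

### 7.5 Proof of Theorem 3

Constants may now depend on $F$, $H$, $T$, $\alpha_1$ and $\alpha_2$. Almost surely, $\|F_n-F\|\le\sqrt{L/n}$ eventually. So (4.4) is $O(n^{-c})$ at $(\kappa_0,H)$, and hence also at $(\tilde\kappa_n,\tilde G_n)$.

Write $G:=\tilde G_n$ and $\kappa:=\kappa_0-\tilde\kappa_n=O(\log L)$. Fix $\alpha_1<a<b<\alpha_2$. By Lemma 1(b), the interval $[x_H(aL),x_H(bL)]$ eventually lies in $W_n$. Uniformly on this interval,
$$e^{-\kappa}\bar G/\bar H=1+O(n^{-c}), \tag{7.7}$$
and, by Lemma 1(b) again, $J_G=J_H+O(\log L)$.

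It suffices to extend (7.7), with a smaller $c$, to $[x_H(2bL),x_H(2TL)]$. Indeed, by (4.3), $e^{\tilde\kappa_n}\bar G/\bar F=1+O(n^{-c})$ then holds on that interval. Since $2b<1$, the interval contains $\tilde s_n(\tau L)$ for all $\tau\in[1,T]$.

*Case 1: $t_H^*=\infty$.* Let $aL=y_0<\dots<y_5=bL$ be equally spaced, and put $x_i:=x_H(y_i)$ and $t_i':=t_H(y_i)$. All $u_j$ are nonpositive, so $I_H(t)/t^2$ is nonincreasing. Hence $t'_{i+1}/t'_i\ge1+c$.

Difference quotients of the convex function $J_G$ give $J_G'(x_0)\le(1+o(1))t'_1$ and $J_G'(x_5)\ge(1-o(1))t'_4$. The same holds for $J_H$. So for $t\in[t'_2,t'_3]$ and either distribution, the part of the integral in (7.3) outside $[x_0,x_5]$ contributes at most $L^C(e^{tx_0-y_0}+e^{tx_5-y_5})$. This is at most $e^{K_H(t)-cL}$, since
$$K_H(t)\ge tx_1-y_1\ge tx_0-y_0+(t'_2/t'_1-1)(y_1-y_0),$$
$$K_H(t)\ge tx_4-y_4\ge tx_5-y_5+(1-t'_3/t'_4)(y_5-y_4).$$
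Together with (7.7), this gives $|K_G-K_H-\kappa|\le e^{-cL}$ on $[t'_2,t'_3]$.

Apply Lemma 5 with $t_0=(t'_2+t'_3)/2$, a fixed small $\eta$, $\ell=cL$ and $z\in[2bL,2TL]$. By (2.2) and Lemma 1(c), $t_0/t_H(z)\ge c$, so (7.7) extends as required.

*Case 2: $t_H^*<\infty$.* Rescale so that $t_H^*=1$. Then $J_H(x)\sim x$ as $x\to\infty$. Fix $a<b_1<b_2<b_3<b$. By convexity, $J_G'(b_1L)$ and $J_H'(b_1L)$ tend to $1$. Let $t$ be the smaller of the two.

For either distribution, $K'(t)\le b_1L$, and $t^2K''(t)\ge1/50$ by Lemma 2(a). Convexity of $K$ gives
$$K(t)-tb_1L\le-\frac{t}{J'(b_1L)}J(b_1L),$$
so $K(t)\le o(L)$. It also gives $B(t,x)\ge t(x-K'(t))/2\ge cL$ for $x\ge b_2L$.

With $\Gamma_t$ as in Lemma 3, define the entire function
$$h(\zeta):=\frac1{2\pi i}\int_{\Gamma_t}\big(e^{K_G(\omega)-\kappa}-e^{K_H(\omega)}\big)e^{-(\omega-t)L\zeta}\,\frac{d\omega}\omega .$$
In the sector $|\arg(\zeta-b_1)|\le\pi/6$, we have $\operatorname{Re}((\omega-t)(\zeta-b_1))\ge0$. So $|h|\le e^{o(L)}$ there, by the first assertion of Lemma 3 with $x=b_1L$. By the second assertion,
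$$\big|h(x/L)-e^{tx}(e^{-\kappa}\bar G(x)-\bar H(x))\big|\le e^{-cL}\qquad\forall x\ge b_2L.$$

Moreover, $e^{tx}\bar H(x)=e^{o(L)}$ uniformly on $[b_2L,3TL]$. Thus (7.7) implies $|h|\le e^{-cL}$ on $[b_2,b_3]$. The two-constants theorem, in the sector slit along this fixed segment, gives $|h|\le e^{-c'L}$ on $[b_2,3T]$. Hence (7.7) extends to $[b_2L,3TL]$, which contains the required interval. ∎

### 7.6 Proof of Theorem 4

Constants depend only on $\theta$. We construct two hypotheses. Let $p:=1/(1-\theta)\in(0,2]$ and $m:=\lceil C_1L\rceil$, and let $C_2m\le z\le m^{(3-\theta)/(2-\theta)}$, where first $C_1$ and then $C_2\ge4$ are chosen large. Put
$$r:=(m/z)^{1/p},\qquad N:=m^2r/z=m(m/z)^{2-\theta}\ge1,\qquad\delta:=N/z\le1/16.$$
Note that $z\le m^2r$ and $1/r\le z$.

*Construction.* If $p=2$, let $Y_0$ be centred normal with variance $z$. If $p<2$, let it be given by (2.1) with $u_j=-(z/j)^{1/p}$ for $j\ge1$ and all other parameters zero. Then
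$$I_0(t)\le Czt^p,\qquad I_0(t)\ge czt^p\ \text{ if }zt^p\ge1,\qquad|\mathbb Ee^{isY_0}|\le Ce^{-cz|s|^p}. \tag{7.8}$$
For $p<2$, the first bound follows by comparing (7.2) with $zt^p\int_0^\infty\psi(-x^{-1/p})dx$. The other two follow by retaining the terms with $|u_j|t\ge1$ and $|u_js|\ge1$, respectively.

Let $\mathsf T_m$ be the Chebyshev polynomial, $\lambda:=2r/(1+r)\in[r,2r]$, and $P(v):=\mathsf T_m(1+\lambda(v-1))$. Its zeros $v_1,\dots,v_m$ lie in $(-1/r,1)$, and the largest is at least $1-2/(m^2r)\ge1/2$. At a zero $x$ of $\mathsf T_m$, we have $|\mathsf T_m'(x)|=m/\sqrt{1-x^2}$. So the numbers $w_k:=1/P'(v_k)$ satisfy
$$|w_k|\le\frac{\sqrt{2(1-v_k)}}{m\sqrt r},\qquad\sum_k|w_k|\le2/r\le2z. \tag{7.9}$$
Using standard normal variables $\xi_k'$ independent of each other and of $Y_0$, let $F_\pm$ be the distribution of
$$Y_0+\sum_{k=1}^m\Big(\frac{v_k}2(\xi_k'^2-1)+\sqrt{2\max(\pm w_k,0)}\;\xi_k'\Big).$$
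By partial fractions,
$$\Delta(t):=K_+(t)-K_-(t)=\sum_k\frac{w_kt^2}{1-v_kt}=\frac t{P(1/t)}.$$

*Both distributions are in the class.* We have $\psi(a)\le C|a|^p$ for $a\le1/2$, and $mr^{-p}=z$. So (7.2), (7.8) and (7.9) give $I_0(t)\le I_\pm(t)\le Czt^p$ for $t\le1/2$. Also $t^*\in(1,2]$. Therefore $t_\pm(y)\asymp\min(1,(y/z)^{1/p})$ for $y\ge1$. By Lemma 1(c), $g_\pm(y)\asymp\max(y,y^\theta z^{1-\theta})$ for $y\ge C$. Thus $F_\pm\in\mathcal Q_2(\theta,A)$ for $A\ge C$.

*They cannot be distinguished.* For $0<|s|\le r$, the argument of $\mathsf T_m$ in $P(1/(is))$ has imaginary part of modulus at least $1$. Factorising $\mathsf T_m$ gives $|\Delta(is)|\le2^{1-m}$. For $|s|>r$, both characteristic functions are bounded by $Ce^{-cm|s/r|^p}$, by (7.8). By Fourier inversion, the densities differ by at most $Ce^{-cm}$. The means are zero and the variances at most $m^C$. Chebyshev's inequality therefore bounds the total variation distance by $m^Ce^{-cm}$, which is at most $n^{-3}$ if $C_1$ is large.

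*Their tails differ.* Put $t:=1/(1+2\delta)$ and $t':=1/(1+\delta)$. As $\mathsf T_m(1+x)\le e^{m\sqrt{2x}}$ and $m\sqrt{r\delta}=N$,
$$\Delta(t)\ge\tfrac12e^{-3N}. \tag{7.10}$$
Let $h_k:=h_{v_k}(t')=1/(1+\delta-v_k)\le1/\delta$. Since $\mathsf T_m'(x)/\mathsf T_m(x)\le m/\sqrt{x^2-1}$ for $x>1$, and by (7.9),
$$\sum_kh_k=\frac{P'(1+\delta)}{P(1+\delta)}\le m\sqrt{r/\delta}=z,\qquad\sum_k|w_k|h_k^2\le\frac{\sqrt2}{m\sqrt{r\delta}}\sum_kh_k\le\sqrt2\,z.$$
For $v_k>0$, $\psi(v_kt')\le h_k$. The remaining terms of (7.2) are bounded as before, so $y':=I_+(t')\le Cz$.

Let $Z:=C_3z(1+N^{-1}\log z)$ and $x_*:=x_+(Z)$. The slope of $J_+$ beyond $x_+(y')$ is at least $t'$, and $K_+(t)\ge tx_+(y')-y'$. Hence, for large $C_3$,
$$e^{-K_+(t)}\,t\int_{x_*}^\infty e^{tx}\bar F_+(x)dx\le\frac t{t'-t}e^{-(1-t/t')(Z-y')}\le\frac2\delta e^{-\delta(Z-y')/2}<\tfrac18e^{-3N}.$$

Put $\epsilon:=e^{-3N}/4$. If $|\log(\bar F_+/\bar F_-)|<\epsilon$ on $(-\infty,x_*]$, then (7.3) and the last display would contradict (7.10). By continuity, there is an $x\le x_*$ with $|\log(\bar F_+(x)/\bar F_-(x))|=\epsilon$.

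Define $\tau$ by $n^{-\tau}=(\bar F_+(x)\bar F_-(x))^{1/2}$. Lemma 1(b) gives $\tau\le2Z/L$. Also, $\epsilon n^{-\tau}\le|\bar F_+(x)-\bar F_-(x)|\le n^{-3}$, and $N\le L/3$ if $C_2$ is large. So $\tau\ge1$.

If $\hat s\ge x$, then $n^\tau\bar F(\hat s)\le e^{-\epsilon/2}$ for one of the two distributions. If $\hat s<x$, then $n^\tau\bar F(\hat s)\ge e^{\epsilon/2}$ for the other. The laws of the samples are within $n^{-2}$ in total variation. So under one of them, the error is at least $\epsilon/4$ with probability at least $1/3$.

For (a), take $z=TL/(4C_3)$. Then $N\asymp LT^{\theta-2}$, and $\tau\le T$ for large $n$. For (b), take $z=m^{(3-\theta)/(2-\theta)}$, so that $N=1$. ∎

### 7.7 Proof of Theorem 5

Let $m:=\lceil L\rceil$, $a:=1/(2\sqrt m)$, and let $\xi$ be standard normal. Let $\zeta$ have the distribution given by the $m$-point Gauss–Hermite quadrature rule (Szegő 1975, Sections 3.4 and 5.5). Its moments agree with those of $\xi$ up to order $2m-1$, and $\mathbb E\zeta^{2m}\le\mathbb E\xi^{2m}\le m^m$. Its atoms are the zeros of the $m$-th Hermite polynomial. They are symmetric, lie in $(-2\sqrt m,2\sqrt m)$, and have sum of squares $m(m-1)$.

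Let $u_1,\dots,u_m\in(-1,1)$ be the atoms of $a\zeta$. The odd rational function $v\mapsto\mathbb E(v-a\zeta)^{-1}$ has a zero $v_k$ between each pair of consecutive atoms, so
$$\mathbb E\frac1{1-a\zeta w}=\frac{\prod_{k<m}(1-v_kw)}{\prod_{k\le m}(1-u_kw)}. \tag{7.11}$$
This interlacing argument goes back to Steutel (1967). Let $E,E_1,\dots,E_m$ be standard exponential, all variables being independent, and put
$$Y^{(2)}:=\sqrt m\,\xi_0+\sum_{k\le m}u_kE_k,\qquad Y^{(3)}:=\sqrt m\,\xi_0+\sum_{k<m}v_kE_k+a\xi E.$$
These are symmetric Gaussian polynomials of degrees two and three. By (7.11), replacing $\xi$ by $\zeta$ turns the distribution of $Y^{(3)}$ into that of $Y^{(2)}$.

Use the identity $(1-ix)^{-1}=\sum_{j<2m}(ix)^j+(ix)^{2m}/(1-ix)$. It shows that the two characteristic functions differ by at most
$$2e^{-ms^2/2}(as)^{2m}m^m=2e^{-ms^2/2}(s^2/4)^m.$$
Integrating, the densities differ by at most $4^{-m}$. The parts of degree at most two have $K(\pm1/2)\le m$, and
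$$P(a|\xi|E>m^2/2)\le P(|\xi|>m)+P(E>m^{3/2}).$$
So both distributions have mass $O(e^{-m^{3/2}})$ outside $[-m^2,m^2]$. Their total variation distance is therefore $O(m^24^{-m})=o(1/n)$.

Let $z=\tau L$. For $Y^{(2)}$, symmetry, convexity and $\sum u_k^2\le m/4$ give
$$K(0.9)=0.405m-\tfrac12\sum_k\log(1-0.81u_k^2)\le0.405m+\tfrac m8\log\tfrac1{0.19}\le0.62m.$$
Its quantile is thus at most $(z+0.62m)/0.9$, which is at most $1.15z$ for large $n$.

For $Y^{(3)}$, put $y:=z-\log z$. Consider the event that $\xi>\sqrt{2y/3}$, $E>2y/3$ and $Y^{(3)}-a\xi E\ge0$. Its probability is at least $cy^{-1/2}e^{-y}>e^{-z}$. The quantile is therefore at least $a(2y/3)^{3/2}$, which is at least $0.27z\sqrt\tau$ for large $n$.

Since $1.15\cdot1.02<0.27\sqrt{20}\cdot0.98$, no number approximates both quantiles with relative error at most $1/50$. The laws of the samples are at total variation distance $o(1)$, so the last assertion follows. ∎

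### 7.8 Lemmas

All distributions in this subsection are in $\mathcal Q_2$. The constants in Lemmas 1–3 are absolute.

**Lemma 1.** *(a) If $Z$ has mean $0$ and variance $1$, then $P(Z\le0)\ge c_0$ and $P(Z\ge c_0)\ge c_0$ for some absolute $c_0>0$. Moreover, $P(0<Z<a)\ge ca^4$ for $0<a\le c_0$.*

*(b) If $\bar F(x)>0$, then $J(x)\le-\log\bar F(x)\le J(x)+4\log(1+J(x))+C$. In particular,*
$$s_F(y)\le x(y)\le s_F(y+4\log(1+y)+C).$$

*(c) For $y\ge C$,*
$$\frac y{2t(3y/2)}\le g_F(y)\le\frac{3y}{2t(y/2)}.$$

*Proof.* (a) The fourth cumulant is $\sum(3u_j^4+12u_j^2\beta_j^2)\le12$, so $\mathbb EZ^4\le15$. By Hölder's inequality, $\mathbb EZ_+=\mathbb EZ_-\ge c$, and the Paley–Zygmund inequality gives the first two bounds.

By Minkowski's inequality, $|\nabla Z|^2=\sum(u_j\xi_j+\beta_j)^2$ has second moment at most $12$. The Poincaré inequality for $\min(Z_+/a,1)$ now gives
$$c_0^2\le a^{-2}\,\mathbb E\big(|\nabla Z|^21_{\{0<Z<a\}}\big)\le a^{-2}\big(12P(0<Z<a)\big)^{1/2}.$$

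(b) The left inequality is (7.3). For $x\le\mu$, the right one follows from (a). Otherwise $x=x(y)$ for some $y$, since $\bar F(x(y))\to0$ as $y\to\infty$. Let $t=t(y)$ and $\sigma^2=K''(t)$.

From $\psi(u_jt)\le y$ and $\log b\le b/2$, we get $1/(1-u_jt)\le4y+2$. Comparing $K''$ with (7.2) gives $t^2\sigma^2\le2y(4y+2)$. With $Z$ the standardised tilted variable,
$$\bar F(x)=e^{-y}\,\mathbb E\big(e^{-t\sigma Z}1_{\{Z>0\}}\big)\ge ce^{-y}(1+y)^{-4},$$
by (a) with $a=\min(c_0,1/(t\sigma))$.

(c) By (b), $x(3y/2)-x(y)\le g_F(y)\le x(2y)-x(y/2)$. Now use $x'(y)=1/t(y)$. ∎

**Lemma 2.** *Let $0<S<t^*$.*

*(a) If $I(S)\ge1$ and $S/2\le t\le S$, then $t^2K''(t)\ge1/50$.*

*(b) If $0<r\le1$, then $B(S,K'(S))\ge\frac r8(I(S)-I(rS))$.*

*Proof.* (a) If $|u_j|S\ge1/2$ for some $j$, then $t^2K''(t)\ge\frac12(u_jt/(1-u_jt))^2\ge1/50$. Otherwise $|v|S\le1/2$ on the support of $\rho$. In that case $I(S)\le4S^2\rho(\mathbb R)$, and $t^2K''(t)\ge\frac4{27}S^2\rho(\mathbb R)\ge1/27$.

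(b) From (7.1),
$$B(S,K'(S))=\frac12\int\frac{h_v(S)^2}{2-vS}\,\rho(dv).$$
So it suffices to show that $h_v(S)^2-h_v(rS)^2\le4h_v(S)^2/(r(2-vS))$. This is immediate for $v\ge0$. For $v<0$, it follows from
$$1-\frac{h_v(rS)}{h_v(S)}=\frac{1-r}{1-vrS}\le\frac2{r(2-vS)}.\qquad∎$$

**Lemma 3.** *Let $0<t<t^*$, $t^2K''(t)\ge1/100$ and $x\ge K'(t)-1/t$. Let $\Gamma_t:=\{t+ae^{\pm i\pi/3}:0\le a\le t/2\}$, oriented upwards. Then $|e^{K(\omega)-\omega x}|\le Ce^{K(t)-tx}$ on $\Gamma_t$, and*
$$\Big|\bar F(x)-\frac1{2\pi i}\int_{\Gamma_t}e^{K(\omega)-\omega x}\frac{d\omega}\omega\Big|\le Ce^{K(t)-tx-cB(t,x)}.$$

*Proof.* Put $w=\omega-t$, and let $\Psi(w)$ be the last term in (7.4). Then
$$K(\omega)-\omega x=K(t)-tx+\Psi(w)-w(x-K'(t)).$$
In the region $0\le\operatorname{Re}w\le t/4$, $|\arg w|\ge\pi/3$, we have $\operatorname{Re}w^2\le-|w|^2/2$. Using $v\ge-1/t$,
$$\operatorname{Re}\Psi(w)=\int\frac{\operatorname{Re}w^2-v|w|^2\operatorname{Re}w}{|1-vw|^2}\rho^t(dv)\le-\int\frac{|w|^2(\frac14+v_+\operatorname{Re}w)}{|1-vw|^2}\rho^t(dv). \tag{7.12}$$
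This proves the first assertion.

Let $\sigma^2=K''(t)$, and let $U$ be the largest modulus of the tilted $u_j$. The integral $\int|w|^2(1+v^2|w|^2)^{-1}\rho^t(dv)$ is at least $\frac14\log(1+U^2|w|^2)$, from the density in (7.1). It is also at least $\frac12\sigma^2|w|^2/(1+U^2|w|^2)$. Distinguishing whether $1+U^2|w|^2$ exceeds $\sigma|w|$, we see that it is at least $\frac14\log(\sigma|w|)$. Hence, in the same region,
$$|e^{\Psi(w)}|\le(\sigma|w|)^{-1/32}. \tag{7.13}$$

Fourier inversion of $e^{tx}\bar F(x)$ expresses $\bar F(x)$ as the stated integral taken along $\operatorname{Re}\omega=t$. By (7.13), this integral converges absolutely, and the line may be deformed into $\Gamma_t$ together with two vertical half-lines on which $\operatorname{Re}w=t/4$.

On these half-lines, $|w|\ge t/2$, so $|1-vw|/|w|\le2/t+|v|$. By (7.12),
$$\operatorname{Re}\Psi(w)\le-\frac{t^2}4\int\frac{1+v_+t}{(2+|v|t)^2}\rho^t(dv)\le-\frac{t^2}{36}\int\frac{\rho^t(dv)}{2+vt}=-\frac{\Psi(-t/2)}{18}.$$
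Note that $B(t,x)=\Psi(-t/2)+t(x-K'(t))/2$. Apply the last bound to one half of $\Psi$, and (7.13) to the other half. On the half-lines, this gives
$$|e^{K(\omega)-\omega x}|\le Ce^{K(t)-tx-cB(t,x)}(\sigma|w|)^{-1/64}.$$
Integrate against $|d\omega|/|\omega|$ and use $\sigma t\ge1/10$. ∎

In the last two lemmas, $\eta\in(0,1)$ is fixed and constants depend only on $\eta$. We assume that for some $t_0>0$, $\kappa\in\mathbb R$ and $\ell\ge1$, both cumulant functions are finite on $[(1-\eta)t_0,(1+\eta)t_0]$, and that on this interval
$$|K_G-K_F-\kappa|\le e^{-\ell}. \tag{7.14}$$

**Lemma 4.** *Assume (7.14). Let $(1+\eta)t_0\le S<t_F^*$, $r:=t_0/S$, $z\ge\max(2,I_F(t_0))$ and $0<\delta\le\eta/4$. There are constants $c,C$ such that if*
$$\varepsilon:=\Big(\frac z{r\delta}\Big)^Ce^{-c\ell\sqrt{r\delta}}\le1,$$
*then $t_G^*>S_2:=(1-\delta/2)S$, and $|K_G-K_F-\kappa|\le\varepsilon$ on*
$$\Sigma:=\Big\{\omega:\ \frac S8\le|\omega|\le2S,\ \ |\arg\omega|\le\frac\pi6,\ \ |S_2-\omega|\ge\frac{\delta S}4,\ \ |\arg(S_2-\omega)|\le\frac{2\pi}3\Big\}.$$

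*Proof.* Rescale so that $t_0=1$, and write $\rho_F,\rho_G$ for the measures tilted by $1$. They are supported in $[-1,1/\eta]$. By (7.4),
$$D(w):=(K_G-K_F)(1+w)-\kappa=d_0+d_1w+w^2\int\frac{(\rho_G-\rho_F)(dv)}{1-vw}. \tag{7.15}$$

*Step 1: the moments are close.* Taking $w=-1$ in (7.4) gives $I_F(1)=\int(1+v)^{-1}\rho_F(dv)$, so $\rho_F(\mathbb R)\le Cz$. For either distribution, the second difference of $K$ at $1$ with step $\eta/2$ equals $\frac12\eta^2\int(1-v^2\eta^2/4)^{-1}\rho(dv)$, which is comparable to the total mass. By (7.14), therefore, $\rho_G(\mathbb R)\le Cz$ as well.

Evaluating (7.15) at $0$ and $\eta/2$ gives $|d_0|+|d_1|\le Cz$. Thus $|D|\le Cz$ for $|w|\le\eta/2$. The two-constants theorem on the half-discs gives $|D|\le Cze^{-c\ell}$ for $|w|\le\eta/4$. So the $j$-th Taylor coefficient of $D$ is at most $Cz(4/\eta)^je^{-c\ell}$ in modulus. These coefficients are $d_0$, $d_1$ and the moments of $\rho_G-\rho_F$.

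The coefficients of a polynomial of degree $j$ which is bounded by $1$ on $[-1,0]$ have absolute sum at most $C^j$. Put $k:=\lfloor c'\ell\rfloor$ with $c'$ small. Then every polynomial $Q$ of degree at most $2k$ satisfies
$$\Big|\int Q\,d(\rho_G-\rho_F)\Big|\le Cze^{-c\ell}\sup_{[-1,0]}|Q|. \tag{7.16}$$
By the choice of constants in $\varepsilon$, we may assume that $k\sqrt{r\delta}$ exceeds any fixed multiple of $\log(z/(r\delta))$.

*Step 2: $K_G$ has no early singularity.* For $i=0,1,2$, put $v_i:=1/((1-i\delta/4)S-1)$. Then $v_i\asymp r$ and $v_{i+1}-v_i\ge cr\delta$. The measure $\rho_F$ is supported in $[-1,v_0]$.

Let $P$ be $\mathsf T_k$ transplanted affinely to $[-1,v_0]$. By (7.16), $\int P^2d\rho_G\le Cz$. On $[v_1,v_2]$, we have $P\ge\frac12e^{ck\sqrt{r\delta}}$.

Suppose that $t_G^*\le S_2$. Then $G$ has a tilted coefficient $1/(t_G^*-1)\ge v_2$. By (7.1), $\rho_G$ has density at least $v/2$ on $[v_1,v_2]$, so $\rho_G([v_1,v_2])\ge cr^2\delta$. Hence $r^2\delta e^{2ck\sqrt{r\delta}}\le Cz$, a contradiction. So $t^*_G>S_2$, and both measures are supported in $[-1,v_2]$.

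*Step 3: continuation.* Let $\omega\in\Sigma$, and let $w:=\omega-1\ne0$; the case $w=0$ is (7.14). We claim that $|1-vw|\ge c\delta$ for all $v\in[-1,v_2]$. For $v\le0$, the number $1-vw$ is a convex combination of $1$ and $\omega$. For $v\ge0$, it is a convex combination of $1$ and $(S_2-\omega)/(S_2-1)$. In both cases, the claim follows from the definition of $\Sigma$.

Now let $P$ be $\mathsf T_k$ transplanted to $[-1,v_2]$. Then $|P(1/w)|\ge(R^k-R^{-k})/2$, where $R$ is the modulus at $1/w$ of the conformal map from the complement of $[-1,v_2]$ onto the exterior of the unit disc which fixes $\infty$.

Under $v=1/(\omega-1)$, this complement corresponds to $\mathbb C\setminus((-\infty,0]\cup[S_2,\infty))$. The function $\chi(\omega):=\sqrt{\omega/(S_2-\omega)}$ maps the latter onto the right half-plane. So $R=|\chi(\omega)+\chi(1)|/|\chi(\omega)-\chi(1)|$. On $\Sigma$, we have $|\arg\chi|\le5\pi/12$ and $c\le|\chi|\le C\delta^{-1/2}$, while $\chi(1)\asymp\sqrt r$. Therefore,
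$$R^2-1=\frac{4\chi(1)\operatorname{Re}\chi(\omega)}{|\chi(\omega)-\chi(1)|^2}\ge c\sqrt{r\delta}.$$

It follows that on $[-1,v_2]$, the polynomial
$$Q(v):=\frac{1-P(v)/P(1/w)}{1-vw}$$
is bounded by $C/\delta$ and differs from $1/(1-vw)$ by at most $C\delta^{-1}e^{-ck\sqrt{r\delta}}$. Insert this in (7.15), and use Step 1 and $|w|\le3/r$. We obtain $|D(w)|\le Czr^{-2}\delta^{-1}e^{-c\ell\sqrt{r\delta}}$. ∎

**Lemma 5.** *Assume (7.14). Let $z\ge\max(2,\ell,2I_F(t_0))$, $S:=t_F(z)\ge(1+\eta)t_0$ and $r:=t_0/S$. There are constants $c,C$ such that at $x=x_F(z)$,*
$$\Big|e^{-\kappa}\frac{\bar G(x)}{\bar F(x)}-1\Big|\le z^Ce^{-cr\ell^2/z}$$
*whenever the right-hand side is at most $1$.*

*Proof.* Put $N:=r\ell^2/z\le rz$. We may assume that $N$ exceeds any fixed multiple of $\log z$; in particular, $1/r\le z$. Let $\delta:=c_1N/z$, with $c_1\le\min(\eta/4,1/32)$ to be fixed below, and let $t:=(1-\delta)S$.

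Since $\ell\sqrt{r\delta}=\sqrt{c_1}N$, Lemma 4 applies with
$$\varepsilon\le(z^3/c_1)^Ce^{-c\sqrt{c_1}N},$$
and we may take $\varepsilon/\delta^2$ as small as we wish.

The set $\Sigma$ contains $\Gamma_t$, the point $t/2$, and the disc of radius $\delta S/4$ about $t$. We have $K_F'(t)\le x$, and $t^2K_F''(t)\ge1/50$ by Lemma 2(a). By Cauchy's estimates, $G$ then satisfies the hypotheses of Lemma 3 as well. Furthermore, $|B_G(t,x)-B_F(t,x)|\le2$.

The function $\varphi(u):=K_F(u)-ux$ is convex and decreases on $[0,S]$ from $0$ to $-z$. Hence $\varphi(t)\le-z+\delta z$. By Lemma 2(b),
$$B_F(t,x)=\varphi(t/2)-\varphi(t)\ge B_F(S,x)-\delta z\ge\frac{rz}{16}-c_1rz\ge\frac N{32}.$$

Apply Lemma 3 to both distributions and compare the integrands on $\Gamma_t$. This gives
$$|e^{-\kappa}\bar G(x)-\bar F(x)|\le Ce^{-z+c_1N}\big(\varepsilon+e^{-cN}\big).$$
By Lemma 1(b), $\bar F(x)\ge cz^{-4}e^{-z}$. The constants $c$ in the two decaying exponentials do not depend on $c_1$. Fixing $c_1$ so small that $c_1\le\frac12\min(c\sqrt{c_1},c)$ completes the proof. ∎
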